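\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp growth conditions for existence and regularity\\ in Herglotz' variational principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Herglotz' problem for Lagrangians $L(x,u,v)$ that are not uniformly Lipschitz in $u$. A bound $|L_u|\le(1+|L|)\varphi(|L|)$, with $\varphi$ nondecreasing, forces minimizers to be of class $C^2$ if and only if $\varphi$ is bounded. It guarantees that minimizers exist if and only if $\liminf_{r\to\infty}\varphi(r)/\log r<\infty$, and the same threshold governs the Lavrentiev phenomenon. With no bound on $L_u$, minimizers are $C^2$ outside a closed null set, and every closed null set occurs.
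\end{abstract}

\section{Introduction}

In the variational principle that Herglotz introduced in 1930, the action of a curve $\xi$ is the terminal value of a solution of
\begin{equation}\label{eq:C}
\dot u(s)=L(\xi(s),u(s),\dot\xi(s)).
\end{equation}
A \emph{trajectory} is a pair $(\xi,u)$ of absolutely continuous functions satisfying \eqref{eq:C} almost everywhere. Given $x_0,x_1\in\R^n$, $u_0\in\R$ and $t>0$, a trajectory on $[0,t]$ is \emph{admissible} if $\xi(0)=x_0$, $\xi(t)=x_1$ and $u(0)=u_0$. The problem is to
\begin{equation}\label{eq:P}
\text{minimize } u(t)\text{ over all admissible trajectories.}
\end{equation}
It has a \emph{Lavrentiev gap} if the infimum increases when $\xi$ is required to be Lipschitz.

Throughout, $L=L(x,r,v)$ is of class $C^2$ on $\R^n\times\R\times\R^n$, and $L_u$ is its derivative in the second variable. The standing assumptions are the following.
\begin{itemize}
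\item[(H1)] $L_{vv}$ is positive definite.
\item[(H2)] For each $R>0$ there are a superlinear $\theta_R\ge0$ and a constant $c_R$ such that $L(x,r,v)\ge\theta_R(|v|)-c_R$ whenever $|r|\le R$.
\item[(H3)] $L(x,r,v)\ge-f(|r|)$ for a continuous $f>0$ with $\int_0^\infty dr/f(r)=\infty$.
\end{itemize}
The Hamiltonian $H(x,r,p)=\sup_v\{p\cdot v-L(x,r,v)\}$ is then of class $C^2$. The expected necessary condition is the Herglotz equation
\begin{equation}\label{eq:Herglotz}
\frac{d}{ds}L_v=L_x+L_uL_v .
\end{equation}
In terms of the dual arc $p=L_v(\xi,u,\dot\xi)$, it becomes the Lie system
\begin{equation}\label{eq:Lie}
\dot\xi=H_p,\qquad \dot u=p\cdot H_p-H,\qquad \dot p=-H_x-H_up .
\end{equation}

Cannarsa, Cheng, Wang and Yan \cite{CCWY} proved that minimizers exist, are of class $C^2$ and solve these equations. Besides convexity and superlinearity, they assumed a doubling condition in $v$ and the bound
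\begin{equation}\label{eq:K}
|L_u|\le K .
\end{equation}
They suggested that much weaker conditions, of Osgood type, should suffice. Cannarsa, Cheng, Jin, Wang and Yan \cite{CCJWY} removed the doubling condition and allowed time dependence, keeping \eqref{eq:K}. This bound also underlies the implicit variational principle of \cite{WWY} and remains a standing assumption in recent work \cite{CHW}. It fails for $L=a(x,r)|v|^2$ as soon as $a$ depends on $r$. L.~Wang and Yan \cite{WY} treat the implicit principle on closed manifolds without \eqref{eq:K}, but they assume that the flow of \eqref{eq:Lie} is complete.

We determine how far \eqref{eq:K} can be relaxed. Let $\varphi:[0,\infty)\to(0,\infty)$ be nondecreasing, and consider two one-sided conditions.
\begin{itemize}
\item[(G$_\pm$)] For each compact $Q\subset\R^n\times\R$ there is $C_Q$ such that $\pm L_u\le C_Q(1+|L|)\varphi(|L|)$ on $Q\times\R^n$.
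\end{itemize}
Let $\mathcal L_\varphi$ be the class of Lagrangians, in any dimension, that satisfy (H1)--(H3), (G$_+$) and (G$_-$).

\begin{theorem}\label{thm:main}
\textup{(a)} All minimizers of all $L\in\mathcal L_\varphi$ are of class $C^2$ if and only if $\varphi$ is bounded. In that case they solve \eqref{eq:Herglotz} and \eqref{eq:Lie} on $[0,t]$.

\textup{(b)} Each of the two properties below is equivalent to
\begin{equation}\label{eq:log}
\liminf_{r\to\infty}\frac{\varphi(r)}{\log r}<\infty .
\end{equation}
\begin{itemize}
\item[\textup{(i)}] For all $L\in\mathcal L_\varphi$, problem \eqref{eq:P} has a minimizer whenever it has an admissible trajectory.
\item[\textup{(ii)}] For all $L\in\mathcal L_\varphi$, problem \eqref{eq:P} never has a Lavrentiev gap.
\end{itemize}
\end{theorem}

Thus the existence and regularity theorem of \cite{CCWY} holds when $|L_u|\le C_Q(1+|L|)$, and no faster growth rate in $L$ can be allowed. With no condition on $L_u$, we show that minimizers are $C^2$ outside a closed null set (Theorem \ref{thm:partial}), which can be arbitrary (Proposition \ref{prop:singular}). The examples contrast with the case of autonomous Tonelli Lagrangians independent of $u$, where minimizers exist and are regular \cite{CV}.

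\begin{remark}
The hypotheses of \cite{CCWY} give (H2) and (H3) with $f(r)=c_0+Kr$, and (H1) is the form of strict convexity needed in the regularity proof there. An admissible trajectory exists if $L\le Cf(|r|)$ locally uniformly in $(x,v)$, since \eqref{eq:C} can then be solved along a segment. In general its existence must be assumed. For $L=e^r|v|^2$ there is one only when $|x_1-x_0|^2<te^{-u_0}$.
\end{remark}

Several of our tools have classical models. Slowing a curve down where it is fast is a standard device for autonomous integrals \cite{AAB,ASC}. Theorem \ref{thm:partial} is the analogue of Tonelli's partial regularity theorem, and its local step is a Weierstrass-type comparison with short extremals; see \cite{BM,CV}, and \cite{WY} for the contact case. For time-dependent integrals, singular minimizers are due to Ball and Mizel \cite{BM}, and Davie \cite{Davie} realized every closed null set as a singular set. Building a Lagrangian from a calibration and a smoothed corner is an idea of Cs\"ornyei, Kirchheim, O'Neil, Preiss and Winter \cite{CKOPW}, also used by Gratwick \cite{Gr}. Here the Lagrangian has to be autonomous and $L_u$ has to obey a prescribed bound, and for this we use a sequence of approximate calibrations.

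Section 2 deals with existence and the absence of a gap, and Section 3 with regularity. Section 4 contains the examples and completes the proof of Theorem \ref{thm:main}. Two complements are given in Section 5, and the Appendix collects standard facts.

\section{Existence of minimizers and absence of a Lavrentiev gap}

Along a minimizing sequence the functions $u$ may develop jumps, so we enlarge the class of competitors. A \emph{relaxed pair} on $[a,b]$ consists of an absolutely continuous $\xi$ and a bounded Borel function $u$ such that
\begin{equation}\label{eq:relaxed}
u(s')-u(s)\ge\int_s^{s'}L(\xi,u,\dot\xi)\qquad(a\le s<s'\le b).
\end{equation}
The integrand is bounded below by (H2), hence integrable. Admissibility is defined by the same boundary conditions as before.

\begin{lemma}\label{lem:apriori}
Let $\Theta(r)=\int_0^rd\rho/f(|\rho|)$. For every relaxed pair, $\Theta(u(s))+s$ is nondecreasing. For relaxed pairs on $[0,t]$ with $t,|\xi(0)|,|u(0)|,u(t)\le R$, the quantities $\sup|u|$, $\sup|\xi|$ and $\int_0^t|L(\xi,u,\dot\xi)|$ are bounded in terms of $R$, and the derivatives $\dot\xi$ are equi-integrable.
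\end{lemma}

\begin{proof}
For some $c$ the function $u(s)+cs$ is nondecreasing. Hence so is $\Theta(u(s))+c's$ for some $c'$. By (H3) its derivative is at least $c'-1$ almost everywhere. The increments of a nondecreasing function dominate the integral of its derivative, which proves the first claim.

Therefore $\Theta(u(0))-t\le\Theta(u(s))\le\Theta(u(t))+t$. Since $\Theta$ is an increasing bijection of $\R$, we get $|u|\le R'$ with $R'$ depending only on $R$. The other claims follow from (H2) and $\int_0^tL\le 2R$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $(\xi,u)$ be a relaxed pair on $[a,b]$ with $\xi$ Lipschitz, and let $r\le u(a)$. There is a unique trajectory $(\xi,\tilde u)$ on $[a,b]$ with $\tilde u(a)=r$. It satisfies $\tilde u\le u$, with strict inequality everywhere if $r<u(a)$.
\end{lemma}

\begin{proof}
The function $L(\xi(s),\cdot,\dot\xi(s))$ is locally bounded and locally Lipschitz, uniformly in $s$. So there is a unique maximal solution $\tilde u$. Lemma \ref{lem:gronwall}, applied to $u-\tilde u$ on compact subintervals of its domain, gives the inequalities. Lemma \ref{lem:apriori} bounds $\tilde u$ from below, so $\tilde u$ is defined on $[a,b]$.
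\end{proof}

\begin{lemma}\label{lem:relaxedmin}
If there is an admissible relaxed pair, then one of them minimizes $u(t)$.
\end{lemma}

\begin{proof}
Let $(\xi_k,u_k)$ be a minimizing sequence. By Lemma \ref{lem:apriori} and the Dunford--Pettis theorem, we may assume that $\xi_k\to\xi$ uniformly and $\dot\xi_k\rightharpoonup\dot\xi$ in $L^1$. For a fixed $c$, the functions $u_k(s)+cs$ are nondecreasing and uniformly bounded. By Helly's theorem we may assume that $u_k\to u$ at every point, hence in $L^1$. Inequality \eqref{eq:relaxed} passes to the limit by the semicontinuity theorem recalled in the Appendix.
\end{proof}

To return from relaxed pairs to trajectories we change time. Let $\alpha\ge1/2$ be integrable, and suppose that
\begin{equation}\label{eq:timechange}
u(s')-u(s)\ge\int_s^{s'}\alpha L(\xi,u,\dot\xi/\alpha)\qquad(s<s').
\end{equation}
In the new time $\int_0^s\alpha$, the pair $(\xi,u)$ is then a relaxed pair with velocity $\dot\xi/\alpha$.

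Let $E=L_v\cdot v-L=H(x,r,L_v)$ be the energy. By convexity and the definition of $H$,
\[
|L_v|\ge\frac{L(x,r,v)-L(x,r,0)}{|v|},\qquad E\ge R|L_v|-\max_{|v'|\le R}L(x,r,v')\quad(R>0).
\]
Hence, uniformly for $(x,r)$ in a compact set $Q$,
\begin{equation}\label{eq:Einfty}
|L_v|\to\infty\quad\text{and}\quad E/|L_v|\to+\infty\qquad\text{as }|v|\to\infty .
\end{equation}
The derivative of $\rho\mapsto L(x,r,\rho v)/\rho$ is $E(x,r,\rho v)/\rho^2$. So there is $R_Q$ such that
\begin{equation}\label{eq:slow}
\alpha L(x,r,v/\alpha)\le L(x,r,v)\qquad\text{if }(x,r)\in Q,\ \alpha\ge1,\ |v|/\alpha\ge R_Q .
\end{equation}

The next lemma is the source of the logarithm. Capping $L$ at height of order $N$ costs $O(1/N)$, and under \eqref{eq:log} this error is amplified only by $N^{o(1)}$.

\begin{lemma}\label{lem:cap}
Assume \eqref{eq:log} and \textup{(G$_\pm$)} for one choice of sign. Let $(\xi,u)$ be a relaxed pair on $[0,t]$, let $l=L(\xi,u,\dot\xi)$, and let $F\subset[0,t]$ be a set of positive measure on which $\dot\xi$ is bounded. There are a constant $C$, a sequence $N\to\infty$, and integrable functions $\alpha=\alpha_N\ge1/2$ and $k=k_N\ge0$ such that
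\[
\int_0^t\alpha=t,\qquad \dot\xi/\alpha\in L^\infty,\qquad \int_0^tk=o(\log N),
\]
and, almost everywhere,
\begin{equation}\label{eq:cap}
\alpha L(\xi,u\pm\zeta,\dot\xi/\alpha)\le l+\frac CN\one_F+k\zeta\qquad\text{for }0\le\zeta\le N^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be a compact set containing all $(\xi(s),r)$ with $|r-u(s)|\le1$, and absorb $C_Q$ into $\varphi$. Choose $c$ so that $M:=L+c\ge1+|L|$ on $Q\times\R^n$. Then $\pm M_u\le M\varphi(M)$ there. Put $m=l+c$. Below, $N$ is large and belongs to a sequence along which $\varphi(N)/\log N$ is bounded, and constants do not depend on $N$.

Outside $F$ let $\alpha=\max\{1,4l/N\}$. On $F$ let $\alpha$ be the constant for which $\int_0^t\alpha=t$. This constant is $1-O(1/N)$, so
\[
\alpha L(\xi,u,\dot\xi/\alpha)\le l+C/N\quad\text{on }F .
\]
Outside $F$ we have
\[
L(\xi,u,\dot\xi/\alpha)\le l/\alpha=\min\{l,N/4\}.
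\]
Indeed, this is trivial if $\alpha=1$. If $\alpha>1$, it follows from \eqref{eq:slow} when $|\dot\xi|/\alpha\ge R_Q$, and otherwise the left side is bounded by a constant. In particular $\dot\xi/\alpha$ is bounded, by (H2). Since $\alpha\le m$, the function $m_\alpha=M(\xi,u,\dot\xi/\alpha)$ satisfies
\[
m_\alpha\le\min\{2m,N/2\},\qquad \alpha m_\alpha\le Cm .
\]

As long as $\zeta\mapsto M(\xi,u\pm\zeta,\dot\xi/\alpha)$ stays below $2m_\alpha$, its derivative is at most $2m_\alpha\varphi(2m_\alpha)$. Since $2\varphi(N)N^{-1/2}<1$, it stays below $2m_\alpha$ on all of $[0,N^{-1/2}]$. This gives \eqref{eq:cap} with $k=2Cm\,\varphi(\min\{4m,N\})$. Finally, $k/\log N$ tends to $0$ pointwise and is dominated by a multiple of $m\in L^1$.
\end{proof}

In the next two proofs we write $K(s)=\int_0^sk$, so that $e^{K(t)}=N^{o(1)}$.

\begin{proposition}\label{prop:existence}
Assume \eqref{eq:log} and \textup{(G$_-$)}. If there is an admissible trajectory, then \eqref{eq:P} has a minimizer.
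\end{proposition}

\begin{proof}
Let $(\xi,u)$ be given by Lemma \ref{lem:relaxedmin}. It suffices to show that the nondecreasing function $\nu(s)=u(s)-u_0-\int_0^sl$ vanishes. Suppose that $\nu(b)>0$ for some $b<t$. Apply Lemma \ref{lem:cap} with $F\subset[b,t]$, and set
\[
z(s)=e^{-K(s)}\Big(N^{-2/3}\nu(s)-\frac CN\int_0^se^{K}\one_F\Big).
\]
For large $N$ we have $z(0)=0$, $0\le z\le N^{-1/2}$ and $z(t)>0$. By the product rule and \eqref{eq:cap},
\[
d(u-z)=\Big(l+\frac CN\one_F+kz\Big)ds+\big(1-N^{-2/3}e^{-K}\big)d\nu\ \ge\ \alpha L(\xi,u-z,\dot\xi/\alpha)\,ds .
\]
So $(\xi,u-z)$ satisfies \eqref{eq:timechange}. After the change of time it is an admissible relaxed pair ending below $u(t)$, a contradiction. Thus $\nu=0$ on $[0,t)$. Also $\nu(t)=0$, for otherwise the single value $u(t)$ could be lowered.
\end{proof}

\begin{proposition}\label{prop:nogap}
Assume \eqref{eq:log} and \textup{(G$_+$)}. Then \eqref{eq:P} has no Lavrentiev gap.
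\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cap} to an admissible trajectory $(\xi,u)$, and solve $\dot z=kz+C/N$ with $z(0)=0$. Then $0\le z\le N^{-1+o(1)}$, so $(\xi,u+z)$ satisfies \eqref{eq:timechange} for large $N$. After the change of time the curve is Lipschitz. By Lemma \ref{lem:comparison} it carries an admissible trajectory whose terminal value is at most $u(t)+N^{-1+o(1)}$.
\end{proof}

\section{Necessary conditions and regularity of minimizers}

In this section $(\xi,u)$ is a minimizer of \eqref{eq:P} and $Q$ is a compact set containing its image. Its \emph{singular set} $\Sigma$ is the closed set of those $s\in[0,t]$ near which $\xi$ is not Lipschitz.

\subsection{Partial regularity}

Without a bound on $L_u$, Gronwall's inequality does not show that a gain made on a subinterval survives until time $t$. We therefore spend part of the gain to save time, and use that time to make the rest of the curve Lipschitz.

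\begin{lemma}\label{lem:subarc}
Let $(\eta,u_\eta)$ be a trajectory on $[a,b]\subset[0,t]$ with $\eta$ Lipschitz, $\eta(a)=\xi(a)$, $\eta(b)=\xi(b)$ and $u_\eta(a)=u(a)$. Then $u_\eta(b)\ge u(b)$.
\end{lemma}

\begin{proof}
Suppose that $u_\eta(b)<u(b)$. On $[b,t]$ change time by $\alpha=\max\{1,|\dot\xi|/N\}$, where $N\ge R_Q$. By \eqref{eq:slow} this gives a relaxed pair with a Lipschitz curve, joining $(\xi(b),u(b))$ to $(x_1,u(t))$. Its duration is $t-b+\varepsilon_N$, where $0\le\varepsilon_N\to0$. Place it on $[b-\varepsilon_N,t]$.

Reparametrize $\eta$ linearly over $[a,b-\varepsilon_N]$, and solve \eqref{eq:C} along it starting from $u(a)$. By continuous dependence, for large $N$ the solution exists and ends below $u(b)$. By Lemma \ref{lem:comparison} it continues along the slowed curve and ends below $u(t)$. Preceding it by $(\xi,u)|_{[0,a]}$ contradicts minimality.
\end{proof}

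\begin{lemma}\label{lem:local}
For each $M>0$ there is $T>0$ with the following property. If $0<b-a\le T$ and $|\xi(b)-\xi(a)|\le M(b-a)$, then on $[a,b]$ the triple $(\xi,u,p)$ is of class $C^2$ and solves \eqref{eq:Lie}.
\end{lemma}

\begin{proof}
For $|v|\le M+1$, let $(X^v,U^v,P^v)$ solve \eqref{eq:Lie} with value $(\xi(a),u(a),L_v(\xi(a),u(a),v))$ at time $a$. For small $T$, independent of $a$, these solutions exist on $[a,a+T]$, remain in a fixed compact set, and satisfy $|\dot X^v-v|\le1$. The continuous map
\[
v\mapsto v+\frac{\xi(b)-X^v(b)}{b-a}
\]
sends the ball $\{|v|\le M+1\}$ into itself. Brouwer's theorem gives a solution $(X,U,P)$ with $X(b)=\xi(b)$. It is $C^2$, because the vector field is $C^1$. By Lemma \ref{lem:subarc}, $U(b)\ge u(b)$.

Write $y=x-X(s)$. For a constant $c>0$ with $cT\le1$, define
\[
W(s,x)=U(s)+P(s)\cdot y-\frac c2(s-a)|y|^2 .
\]
Then, with $H$ evaluated at $(X,U,P)$,
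\[
W_s=-H+\big(\dot P+c(s-a)\dot X\big)\cdot y-\frac c2|y|^2 .
\]
For $y$ in a fixed ball containing all values of $\xi-X$, Taylor's formula gives
\[
H(x,W,W_x)\le H+\big(H_x+H_uP-c(s-a)H_p\big)\cdot y+C_1|y|^2 .
\]
Here $C_1$ is independent of $a$, $c$ and $T$, since $0\le c(s-a)\le1$. Take $c=2(C_1+1)$ and decrease $T$ accordingly. The linear terms cancel by \eqref{eq:Lie}, so $W_s+H(x,W,W_x)\le-|y|^2$.

Let $z(s)=u(s)-W(s,\xi(s))$. Fenchel's inequality gives
\[
\dot z\ge-H(\xi,u,W_x)-W_s\ge|\xi-X|^2+H(\xi,W,W_x)-H(\xi,u,W_x)\ge|\xi-X|^2-C_2|z| .
\]
In the last step $H$ is evaluated on a compact set, however large $\dot\xi$ may be. Since $z(a)=0$, Lemma \ref{lem:gronwall} gives $z\ge0$. Hence $(e^{C_2s}z)'\ge e^{C_2s}|\xi-X|^2$. But $z(b)=u(b)-U(b)\le0$, so $\xi=X$ and $u=U$ on $[a,b]$.
\end{proof}

\begin{theorem}\label{thm:partial}
Assume only \textup{(H1)--(H3)}. The singular set $\Sigma$ of a minimizer has measure zero. On $[0,t]\setminus\Sigma$, the functions $\xi,u,p$ are of class $C^2$ and satisfy \eqref{eq:Herglotz} and \eqref{eq:Lie}. Moreover, $|\dot\xi(s)|\to\infty$ as $s\notin\Sigma$ tends to a point of $\Sigma$.
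\end{theorem}

\begin{proof}
Suppose that
\begin{equation}\label{eq:quotient}
\liminf_{s\to s_0}\frac{|\xi(s)-\xi(s_0)|}{|s-s_0|}<M<\infty .
\end{equation}
Then $s_0$ is an endpoint of arbitrarily short intervals on which the difference quotient is less than $M$ in norm. Enlarging one slightly, we can apply Lemma \ref{lem:local} on a neighbourhood of $s_0$ in $[0,t]$. In particular $s_0\notin\Sigma$. Since \eqref{eq:quotient} holds for some $M$ at every point of differentiability and at every point outside $\Sigma$, the first two claims follow.

Suppose that $s_k\notin\Sigma$ tend to a point of $\Sigma$ while $|\dot\xi(s_k)|\le M$. Let $\sigma_k$ be a point of $\Sigma$ nearest to $s_k$. Between $s_k$ and $\sigma_k$, the minimizer solves \eqref{eq:Lie} with data at $s_k$ in a fixed compact set. For large $k$ this gives $|\dot\xi|\le M+1$ there. Then \eqref{eq:quotient} holds at $\sigma_k$ with $M+2$ in place of $M$, a contradiction.
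\end{proof}

\subsection{Full regularity and Lipschitz estimate}

Let $g:[1,\infty)\to(0,\infty)$ be continuous and satisfy the Osgood condition
\begin{equation}\label{eq:osgood}
\int_1^\infty\frac{dr}{r\,g(r)}=\infty .
\end{equation}
We consider the following conditions.
\begin{itemize}
\item[(E$_\pm$)] For each compact $Q$ there is $C_Q$ such that $\pm L_u\le C_Q(1+|L|)g(E)$ at all points of $Q\times\R^n$ where $E\ge1$.
\end{itemize}
If $\varphi$ is bounded, then (G$_\pm$) implies (E$_\pm$) with $g=1$.

\begin{theorem}\label{thm:regular}
\textup{(a)} Under \textup{(E$_+$)} we have $\Sigma\subset\{0\}$. Under \textup{(E$_-$)} we have $\Sigma\subset\{t\}$.

\textup{(b)} Under both conditions, every minimizer is $C^2$ and solves \eqref{eq:Herglotz} and \eqref{eq:Lie} on $[0,t]$. If $t,|x_0|,|u_0|\le R$ and $u(t)-u_0\le Rt$, then $\max|\dot\xi|$ is bounded in terms of $L$ and $R$.

\textup{(c)} With no condition on $L_u$, the set $\Sigma$ is empty if $|L_x|\le C_Q(1+|L|)(1+|L_v|)$ on $Q\times\R^n$.
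\end{theorem}

\begin{proof}
(a) Outside $\Sigma$, system \eqref{eq:Lie} gives $\dot E=L_uE$. Let $\Psi(e)=\int_1^{\max\{e,1\}}dr/(rg(r))$. Condition (E$_\pm$) yields
\begin{equation}\label{eq:Psi}
\pm\frac d{ds}\Psi(E)\le C_Q(1+|\dot u|)\in L^1(0,t).
\end{equation}
If $\Sigma$ contains a positive time, there is an interval $[s,\sigma)$ disjoint from $\Sigma$ with $\sigma\in\Sigma$. By Theorem \ref{thm:partial}, \eqref{eq:Einfty} and \eqref{eq:osgood}, $\Psi(E)\to\infty$ at $\sigma$. Under (E$_+$) this contradicts \eqref{eq:Psi}. The other case is symmetric.

(b) By (a), $\Sigma$ is empty. By Lemma \ref{lem:apriori}, both $Q$ and $\int_0^t|\dot u|$ are controlled by $R$. At some time $\dot u\le R$, and at that time $|\dot\xi|$ and $E$ are bounded by (H2). Now \eqref{eq:Psi} bounds $E$ from above on $[0,t]$, and \eqref{eq:Einfty} bounds $|\dot\xi|$.

(c) Otherwise there is an interval outside $\Sigma$, with an endpoint $\sigma\in\Sigma$, on which $E\ge1$ and $|p|\ge1$. There $q=p/E$ satisfies $\dot q=L_x/E$, so $|\dot q|\le2C_Q(1+|\dot u|)|q|$. Hence $|q|$ is bounded away from $0$. But $q\to0$ at $\sigma$, by \eqref{eq:Einfty}.
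\end{proof}

\section{Sharpness of the growth conditions}

In this section $n=1$ and $t=1$. All our Lagrangians will have the following properties, which imply (H1)--(H3).
\begin{itemize}
\item[(T)] $L\in C^\infty(\R^3)$, $L_{vv}>0$ and $L>|v|$. Uniformly in $(x,r)\in\R^2$, $L$ is superlinear in $v$ and bounded for bounded $v$.
\end{itemize}
We also use the familiar time reversal (see, for instance, \cite{CHW}). The map $(\xi,u)\mapsto(\xi(1-\cdot),-u(1-\cdot))$ is a bijection from the trajectories of $L$ onto those of $\breve L(x,r,v)=L(x,-r,-v)$.

\subsection{A Lagrangian with prescribed speed and energy}

Let $S\subset[0,1]$ be closed, nonempty and null. A \emph{pair of profiles} consists of continuous functions $\bar V,\bar\cE:\R\to[2,\infty]$ that are infinite exactly on $S$, smooth elsewhere and constant near $\pm\infty$, with $\bar V$ locally integrable. They will be the speed and the energy of the minimizer.

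\begin{lemma}\label{lem:profiles}
If $\varphi$ is unbounded, there is a pair of profiles with $|\bar\cE'|/\bar\cE\le\bar V\varphi(\bar V/8)$ outside $S$. If $S=\{1\}$, then $\bar\cE$ can be taken nondecreasing on $(-\infty,1)$.
\end{lemma}

\begin{proof}
For $k\ge1$, choose $0<r_k\le1/k$ so that the $2r_k$-neighbourhood of $S$ has measure at most $2^{-k}$. The open $r_k$-neighbourhood $O_k$ has a finite number $n_k$ of boundary points. Let $\beta_k$ be the mollification of $\one_{O_k}$ by a kernel supported in $[-\ell,\ell]$ and bounded by $1/\ell$. For small $\ell<r_k/4$, the derivative $\beta_k'$ is bounded by $1/\ell$ and supported within distance $\ell$ of $\partial O_k$.

Put $c_k=2^{-k}/(4n_k\ell)$. Take a smooth $V_k$ with values in $[0,c_k]$, equal to $c_k$ within distance $\ell$ of $\partial O_k$ and to $0$ beyond distance $2\ell$. Then $\int V_k\le2^{-k}$. Fix $\ell$ so small that $\varphi(c_k/8)\ge2^{k+2}n_k$, which gives $|\beta_k'|\le V_k\varphi(V_k/8)$. Set
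\[
\bar\cE=2\exp\Big(\sum_k\beta_k\Big),\qquad \bar V=2+\sum_k(\beta_k+V_k).
\]
The sums are locally finite outside $S$ and each $\beta_k$ equals $1$ near $S$, so these functions have the required properties.
\end{proof}

Fix any pair of profiles. Let $\xi_*(s)=\int_0^s\bar V$, $x_1=\xi_*(1)$ and $Z=\xi_*(S)$. The set $Z$ is compact and null. Put
\[
Y=\xi_*^{-1},\qquad V=\bar V\circ Y,\qquad \cE=\bar\cE\circ Y,\qquad b=(1+V^2)^{-1/2}.
\]
The function $Y$ is $C^1$, with $Y'=1/V$. For integers $J\ge0$ let $\cE_J=\min\{\cE,2^J\}$, a Lipschitz function. We make three choices, in this order.
\begin{enumerate}
\item Decreasing numbers $\varepsilon_J\in(0,2^{-J-2}]$, $J\ge0$, such that
\begin{equation}\label{eq:eps}
\varepsilon_J\frac{V|\cE'|}{b\,\cE}\le1\ \text{ on }\{\cE\le2^{J+1}\},\qquad \bar\cE>2^{J+1}\ \text{ on }\{\operatorname{dist}(\cdot,S)\le2\varepsilon_J\}.
\end{equation}
We put $\rho_J=2^{-3J-6}\varepsilon_J^2$.
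\item Functions $a_j\in C_c^\infty(\R,[0,1])$, $j\ge1$, equal to $1$ near $Z$ and supported in $\{\cE>2^j,\ V>8(j+1)\}$, with $\int a_j\le2^{-j-1}\rho_j$.
\item A smooth $\kappa$ on $\R\setminus Z$ with $0<\kappa\le\min\{1/\cE,\operatorname{dist}(Y,S)\}$ and $\int_{\{\cE>2^J\}}\cE\kappa\le\rho_J/2$ for all $J\ge0$. It exists because the sets $\{2^j\le\cE\le2^{j+1}\}$ form a locally finite cover of $\R\setminus Z$.
\end{enumerate}
Outside $Z$ define
\[
d_J=\cE_J-1+b-\sum_{j\le J}ja_j,\qquad d=\cE-1+b-\sum_{j\ge1}ja_j,\qquad \lambda=\frac{V\cE'}{d\,\cE}.
\]
On the support of $a_J$ we have $\cE_J-\cE_{J-1}=2^{J-1}\ge J$, so $d_J$ is nondecreasing in $J$. Thus
\begin{equation}\label{eq:d}
0<b=d_0\le d_J\le d\le\cE,\qquad d_J=d\ \text{ on }\{\cE\le2^J\}.
\end{equation}
If $1\in S$, we redefine $\lambda$ to be $0$ on the component $(x_1,\infty)$ of $\R\setminus Z$.

Fix a smooth convex $h$ with $h(z)=0$ for $z\le-1$ and $h(z)=z$ for $z\ge1$. Write $[z]_\kappa=\kappa h(z/\kappa)$, so that $[z]_\kappa\ge z_+$. Let
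\[
B(v)=\sqrt{1+v^2}+h(-1-v)^2,\qquad \Lambda(w)=\tfrac1{12}h(4w-2)^2,\qquad \vartheta(z)=z-h(z-2).
\]
Then $\vartheta(z)=z$ for $z\le1$, $\vartheta\le2$ and $0\le\vartheta'\le1$. The convex function $\gamma(w)=\Lambda(w)-w/3-(w-1)$ equals $\frac43(w-1)^2$ for $w\ge3/4$. It satisfies
\begin{equation}\label{eq:gamma}
\gamma(0)=1,\qquad \gamma(1+z)\ge\tfrac13\min\{z^2,1\}.
\end{equation}
Define a positive, locally integrable function $P$ and its primitive by
\[
P=\frac1V\Big(B(V)+\frac13+\sum_ja_j(V-j)+d\kappa\Big),\qquad U(x)=\int_0^xP .
\]
With the abbreviations
\[
w=v/V(x),\qquad \delta=r-U(x),\qquad \sigma=[\kappa+\vartheta(\lambda\delta)]_\kappa\in[0,5/2],
\]
the Lagrangian is
\begin{equation}\label{eq:L0}
L^0(x,r,v)=B(v)+\Lambda(w)+\sum_{j\ge1}a_j(x)h(v-j)+d(x)\big[(1+\sigma)w-1\big]_{\kappa}.
\end{equation}
For $x\in Z$, the second and the last term are defined to be $0$.

\begin{lemma}\label{lem:L0}
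The Lagrangian $L^0$ satisfies \textup{(T)}, and $(\xi_*,u_*)$ with $u_*=U\circ\xi_*$ is a trajectory. We have $L^0_u=0$ if $v\le V(x)/8$. Otherwise
\begin{equation}\label{eq:Lu}
L^0_u=\chi\,v\,\cE'/\cE,\qquad\text{where }\ 0\le\chi\le h'\big(((1+\sigma)w-1)/\kappa\big)\le1 .
\end{equation}
If $1\in S$, then $\chi=0$ for $x>x_1$.
\end{lemma}

\begin{proof}
The second and the last term of \eqref{eq:L0} vanish on $\{v\le V(x)/8\}$, which is a neighbourhood of $Z\times\R^2$. The series is locally finite in $v$. So $L^0$ is smooth. All terms are nonnegative and convex in $v$, while $B''>0$ and $B>|v|$. For bounded $v$, the last term is nonzero only where $V$, and hence $\cE$, is bounded. This gives the upper bound.

As $v\to-\infty$, superlinearity comes from $B$. Given $k$, we have $L^0\ge k(v-k)$ on a neighbourhood of $Z$ where $a_1=\dots=a_k=1$. Outside that neighbourhood $V$ is bounded, so $\Lambda(w)$ grows quadratically as $v\to+\infty$. This proves (T).

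At $\delta=0$ and $w=1$ we have $\sigma=\kappa$, so $L^0(x,U(x),V(x))=P(x)V(x)$. The function $u_*$ is absolutely continuous because $\xi_*$ is monotone. Hence $(\xi_*,u_*)$ is a trajectory. Formula \eqref{eq:Lu} follows by differentiating the last term.
\end{proof}

\subsection{Approximate calibrations and singular minimizers}

Define $q_J=0$ on $\{\cE\le2^J\}$ and $q_J=\big(\sum_{j>J}a_j(V-j)+d\kappa\big)/V$ on the rest of $\R\setminus Z$. Then $P-q_J$ is bounded and, by our choices,
\[
R_J(x):=2^{-J}\int_{-\infty}^xq_J\in[0,\rho_J].
\]
Consider absolutely continuous functions $\xi,u$ on $[0,s_1]\subset[0,1]$ such that
\begin{equation}\label{eq:competitor}
\xi(0)=0,\qquad \xi\le x_1,\qquad u(0)\ge0,\qquad \dot u\ge L^0(\xi,u,\dot\xi).
\end{equation}
Their deviation from $(\xi_*,u_*)$ is measured by $\tau(s)=Y(\xi(s))-s$ and $\delta(s)=u(s)-U(\xi(s))$. Note that $\dot\tau=w-1$. Set
\[
D_J=\frac{\delta}{\cE_J(\xi)}+R_J(\xi)-\tau .
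\]
We call $J$ \emph{valid} on an interval if $|\lambda(\xi)\delta|\le1$ at all times in it at which $\cE(\xi)\le2^J$. Since $\cE\ge2$, the index $0$ is always valid.

\begin{lemma}\label{lem:calibration}
If $J$ is valid on $[0,s_1]$, then $D_J$ is absolutely continuous there and
\begin{equation}\label{eq:Ddot}
2^J\dot D_J\ge\gamma(w)+\dot u-L^0(\xi,u,\dot\xi)\ge0 .
\end{equation}
Consequently, for $s\in[0,s_1]$,
\begin{equation}\label{eq:Dlower}
2^JD_J(s)\ge u(0)+\tfrac13\min\{\tau(s)^2,1\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\le x_1$ and $x\notin Z$. The first three terms of \eqref{eq:L0} satisfy
\[
B(v)\ge B(V)w-b(w-1),\qquad \Lambda(w)=\frac w3+(w-1)+\gamma(w),\qquad h(v-j)\ge(V-j)w+j(w-1).
\]
If $\cE\le2^J$ and $|\lambda\delta|\le1$, then $1+\sigma\ge1+\kappa+\lambda\delta>0$. For either sign of $w$, the last term of \eqref{eq:L0} is then at least
\[
d\big((1+\kappa+\lambda\delta)w-1\big)=d_J(w-1)+d\kappa w+\delta v\,\cE'/\cE .
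\]
If $\cE>2^J$, it is at least $d(w-1)_+\ge d_J(w-1)$, whatever the value of $\delta$. Drop the terms with $j>J$ and add the others. In both cases we obtain, for $x$ outside a null set,
\begin{equation}\label{eq:pointwise}
L^0\ge\big(P-q_J+\delta\,\cE_J'/\cE_J\big)v+\cE_J(w-1)+\gamma(w).
\end{equation}

The function $U/\cE_J-R_J$ has derivative $(P-q_J)/\cE_J-U\cE_J'/\cE_J^2$, so it is locally Lipschitz. Hence $D_J$ is absolutely continuous, and the chain rule in the Appendix applies. At almost every time with $\dot\xi\ne0$,
\[
\cE_J\dot D_J=\dot u-\big(P-q_J+\delta\,\cE_J'/\cE_J\big)\dot\xi-\cE_J(w-1)\ge\gamma(w)+\dot u-L^0
\]
by \eqref{eq:pointwise}. At almost every time with $\dot\xi=0$, we have $\cE_J\dot D_J=\dot u+\cE_J\ge\gamma(0)+\dot u-L^0$. Since $\cE_J\le2^J$, this proves \eqref{eq:Ddot}.

Finally, $2^JD_J(0)\ge u(0)$. Jensen's inequality on $[0,1]$, with $\dot\tau$ extended by zero after time $s$, gives $\int_0^s\gamma(1+\dot\tau)\ge\gamma(1+\tau(s))$. Now \eqref{eq:gamma} yields \eqref{eq:Dlower}.
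\end{proof}

\begin{lemma}\label{lem:level}
Assume \eqref{eq:competitor}, and let $\mu$ be the maximum of $\max\{|\tau|,|\delta|\}$ on $[0,s_1]$. If $\mu>0$, there is a $J$, valid on $[0,s_1]$, such that $D_J(s_1)>4\rho_J$, and either $J=0$ or $\mu\le\varepsilon_{J-1}$.
\end{lemma}

\begin{proof}
Suppose that $J$ is valid and $D_J(s_1)\le4\rho_J$. Then $0\le D_J\le4\rho_J$ on $[0,s_1]$, and \eqref{eq:Dlower} gives $|\tau|\le2^{-J-1}\varepsilon_J$. Hence
\[
|\delta|\le2^J|D_J-R_J+\tau|\le2^J(4\rho_J+|\tau|)\le\varepsilon_J .
\]
So $\mu\le\varepsilon_J$, and $J+1$ is valid by \eqref{eq:eps} and \eqref{eq:d}. Start from $J=0$. Since $\varepsilon_J\to0$, this induction must stop, and it stops at the required index.
\end{proof}

\begin{lemma}\label{lem:unique}
The only trajectory of $L^0$ on $[0,1]$ with $\xi(0)=0$, $\xi(1)=x_1$, $u(0)\ge0$ and $u(1)\le u_*(1)$ is $(\xi_*,u_*)$.
\end{lemma}

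\begin{proof}
Let $\bar s$ be the first time at which $\xi=x_1$. Then $\tau(\bar s)=1-\bar s\ge0$. Since $u$ is increasing, $\delta(\bar s)\le0$. Thus $D_J(\bar s)\le\rho_J$ for all $J$. By Lemma \ref{lem:level}, $\tau$ and $\delta$ vanish on $[0,\bar s]$, and in particular $\bar s=1$.
\end{proof}

\begin{proposition}\label{prop:singular}
Let $\varphi$ be unbounded, and let $S\subset[0,1]$ be closed, nonempty and null. There is a Lagrangian satisfying \textup{(T)} and $|L_u|\le|v|\varphi(|v|)$ for which a problem \eqref{eq:P} has a unique minimizer, whose singular set is $S$. One can have $L_u\ge0$ if $S=\{1\}$, and $L_u\le0$ if $S=\{0\}$.
\end{proposition}

\begin{proof}
Use the profiles of Lemma \ref{lem:profiles}, for which $|\cE'|/\cE\le\varphi(V/8)$. Take $L=L^0$ and $x_0=u_0=0$, and apply Lemmas \ref{lem:L0} and \ref{lem:unique}. For $S=\{1\}$, formula \eqref{eq:Lu} gives $L_u\ge0$. Reversing time in this example and using Lemma \ref{lem:unique} again settles the case $S=\{0\}$.
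\end{proof}

In particular, the endpoints in Theorem \ref{thm:regular}(a) can be singular.

\subsection{The Lavrentiev phenomenon and nonexistence}

Above the logarithmic threshold, one more term turns every deviation from $(\xi_*,u_*)$ into a loss of fixed size.

\begin{proposition}\label{prop:gap}
Suppose that $\varphi(r)/\log r\to\infty$. There are a Lagrangian satisfying \textup{(T)} and $0\le L_u\le|v|\varphi(|v|)$, a trajectory $(\xi_*,u_*)$ starting at $(0,0)$ with $\xi_*$ not Lipschitz, and $\varepsilon>0$ with the following property. Every other trajectory with $\xi(0)=0$, $\xi(1)=\xi_*(1)$ and $u(0)\ge0$ satisfies $u(1)\ge u_*(1)+\varepsilon$. In particular, there is a Lavrentiev gap.
\end{proposition}

\begin{proof}
\textbf{Step I: The Lagrangian.} Mollify $\frac12\varphi\one_{[1,\infty)}$ with a kernel supported in $[0,1]$, and let $G$ be the primitive vanishing at $0$. Then $G$ is smooth and convex, and it vanishes on $(-\infty,0]$. Also $0\le G(v)\le\frac12v\varphi(v)$ for $v\ge0$. Since $G(v)\ge\frac v4\varphi(\frac v2-1)$ for large $v$,
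\[
\omega(m):=\frac{\sqrt m\,G(1/\sqrt m)}{\log(1/m)}\to\infty\qquad\text{as }m\to0^+ .
\]
Take the profiles of Lemma \ref{lem:profiles} for $S=\{1\}$ and $\varphi/2$. Enlarging $\bar V$ preserves the conclusion of that lemma, and we enlarge it so that, for small $m$,
\begin{equation}\label{eq:ell}
\ell(m):=\int_{1-m^4}^1\bar V\ \ge\ \max\{4\sqrt m,\ 16/\omega(m)\}.
\end{equation}
To do so, choose $m_k\downarrow0$ such that the right side is at most $2^{-k}$ for $m\le m_k$. Then add to $\bar V$, for each $k$, a smooth bump of integral $2^{-k}$ compactly supported in $(1-m_{k+1}^4,1)$.

Build $L^0$ from these profiles. Let $L=L^0+A$, where $A=0$ for $x\ge x_1$ and
\[
A(x,r,v)=[\vartheta(\delta)-\kappa]_\kappa\;h\Big(G(v)-1-\frac1{x_1-x}\Big)\qquad\text{for }x<x_1 .
\]
For bounded $v$, the term $A$ is bounded and vanishes near $x=x_1$. It is therefore smooth. It is also nonnegative and convex in $v$, it vanishes for $\delta=0$, and $0\le A_u\le G$. So $L$ satisfies (T) and the stated bounds, and $(\xi_*,u_*)$ is still a trajectory.

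\smallskip
\textbf{Step II: Large deviations.} Let $(\xi,u)$ be another trajectory as in the statement, and let $\bar s$ be the first time at which $\xi=x_1$. Put
\[
m=\max\Big\{u(0),\ \max_{[0,\bar s]}|\tau|\Big\}.
\]
If $m=0$, then $\xi=\xi_*$, and $u=u_*$ by uniqueness for \eqref{eq:C} on $[0,1)$. So $m>0$. Fix $m_0\in(0,1/100]$, independent of the trajectory, such that \eqref{eq:ell} holds on $(0,m_0]$ and $u_*(1-m_0^4)\ge u_*(1)-1/2$.

If $m\ge m_0$, Lemma \ref{lem:level} on $[0,\bar s]$ gives an index $J\le J_0$, where $J_0$ depends only on $m_0$. As $\tau(\bar s)\ge0$,
\[
u(1)-u_*(1)\ge\delta(\bar s)=2^J\big(D_J(\bar s)-R_J(x_1)+\tau(\bar s)\big)\ge3\rho_{J_0}.
\]

\smallskip
\textbf{Step III: A lower bound for small deviations.} Let $m<m_0$ and $\ell=\ell(m)$. Let $s_1$ be the last time before $\bar s$ at which $\xi=x_1-\ell=\xi_*(1-m^4)$. Let $s_2$ be the first later time at which $\xi=x_1-\ell/2$. On $[s_1,\bar s]$ we have $1-m^4\le Y(\xi)\le1$, so
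\[
-m^4\le\tau\le1-s_1=\tau(s_1)+m^4 .
\]
It follows that $s_2-s_1\le2m$ and $\max\{u(0),\max_{[0,s_1]}|\tau|\}\ge m/2$.

Let $J$ be given by Lemma \ref{lem:level} on $[0,s_1]$. Either $J=0$ or $m\le2\varepsilon_{J-1}\le2^{-J}$. In both cases $2^J\le1/m$, and $\cE>2^J$ on $[x_1-\ell,x_1]$; for $J\ge1$ this is \eqref{eq:eps}. Thus $J$ is valid on $[0,s_2]$. By Lemma \ref{lem:calibration},
\[
D_J\ge D_J(s_1)\ge\max\{4\rho_J,\ m^3/12\}\qquad\text{on }[s_1,s_2].
\]
On this interval $\kappa(\xi)\le m^4$, and therefore
\begin{equation}\label{eq:deltaD}
2^{-J}(\delta-\kappa)\ge D_J-\rho_J-2m^4\ge D_J/2 .
\end{equation}

\smallskip
\textbf{Step IV: Amplification.} Suppose that $\delta\le1$ on $[s_1,s_2]$. Then $\vartheta(\delta)=\delta$ there, and \eqref{eq:Ddot} and \eqref{eq:deltaD} give
\[
\dot D_J\ge2^{-J}A\ge\tfrac12D_J\big(G(\dot\xi)-1-2/\ell\big).
\]
By \eqref{eq:ell} we have $(1+2/\ell)(s_2-s_1)\le1$, and the mean velocity on $[s_1,s_2]$ is at least $\ell/(4m)\ge1/\sqrt m$. Since $G(v)/v$ is nondecreasing, Jensen's inequality yields
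\[
\int_{s_1}^{s_2}G(\dot\xi)\ge\frac\ell2\sqrt m\,G(1/\sqrt m)\ge8\log\frac1m .
\]
Hence $D_J(s_2)\ge e^{-1/2}m^{-4}\cdot m^3/12>2$. By \eqref{eq:deltaD} this gives $\delta(s_2)>1$, a contradiction.

So $\delta>1$ at some time in $[s_1,s_2]$. Since $u$ and $U$ are increasing,
\[
u(1)\ge u_*(1-m^4)+1\ge u_*(1)+1/2 .
\]
We may take $\varepsilon=\min\{3\rho_{J_0},1/2\}$.
\end{proof}

\begin{proposition}\label{prop:nonexistence}
Suppose that $\varphi(r)/\log r\to\infty$. There is a Lagrangian satisfying \textup{(T)} and $-|v|\varphi(|v|)\le L_u\le0$ for which the infimum in a problem \eqref{eq:P} is finite and not attained.
\end{proposition}

\begin{proof}
Take $L$ from Proposition \ref{prop:gap}. Consider the problem for $\breve L$ from $x_1$ to $0$, with initial value $-u_*(1)-\varepsilon/2$. Reversing an admissible trajectory gives a trajectory of $L$ with $u(1)=u_*(1)+\varepsilon/2$, and Proposition \ref{prop:gap} forces $u(0)<0$. So all admissible trajectories have positive terminal value.

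On the other hand, the reversal of $(\xi_*,u_*)$ starts from the value $-u_*(1)$ and ends at $0$. Since $\breve L_u\le0$, Proposition \ref{prop:nogap} applies to $\breve L$. It gives trajectories with Lipschitz curves from $x_1$ to $0$ that start from $-u_*(1)$ and end below any given positive number. By Lemma \ref{lem:comparison}, lowering the initial value by $\varepsilon/2$ lowers the terminal value. So the infimum is $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $L>|v|$ under (T), the Lagrangians of Propositions \ref{prop:singular}, \ref{prop:gap} and \ref{prop:nonexistence} belong to $\mathcal L_\varphi$. Part (a) follows from Theorem \ref{thm:regular}(b) and Proposition \ref{prop:singular}. If \eqref{eq:log} holds, then (i) and (ii) follow from Propositions \ref{prop:existence} and \ref{prop:nogap}. If it fails, then Propositions \ref{prop:nonexistence} and \ref{prop:gap} disprove them.
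\end{proof}

\section{Concluding remarks}

\subsection{Osgood conditions}

By Theorem \ref{thm:main}, a bound $|L_u|\le\Phi(|L|)$ with $\int^\infty dr/\Phi(r)=\infty$ does not preserve the results of \cite{CCWY}. Regularity fails for $\Phi(r)\sim r\log r$, and existence fails for $\Phi(r)\sim r\log r\log\log r$. Osgood's condition does give regularity when it is imposed in the energy, as in \eqref{eq:osgood}, and there it is sharp among concave functions.

Indeed, let $g$ be positive and concave on $[0,\infty)$, with $\int_1^\infty dr/(rg(r))<\infty$. Take $S=\{1\}$ and a profile $\bar\cE$ that is nondecreasing on $(-\infty,1)$. The function $\bar\cE'/(\bar\cE g(\bar\cE))$ is integrable on that half-line, so we can choose a profile $\bar V$ above it. By \eqref{eq:Lu} and concavity, $0\le L^0_u\le v\,g(\chi\cE)$ for $v>V/8$. For such $v$, the four terms of \eqref{eq:L0} have energies at least $-1$, $0$, $\sum ja_j$ and $\chi d-1$, respectively. Hence $E\ge\chi\cE-3$, and
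\[
0\le L^0_u\le L^0g(E+3)\le4L^0g(E)\qquad\text{where }E\ge1 .
\]
Yet the minimizer $(\xi_*,u_*)$ given by Lemma \ref{lem:unique} is singular.

\subsection{Time-dependent Lagrangians}

Let $L(s,x,r,v)$ be of class $C^2$ and satisfy (H1)--(H3) locally uniformly in $s$. Suppose that, locally uniformly in $(s,x,r)$,
\[
|L_u|\le C(1+|L|),\qquad |L_s|\le C(1+|L|)(1+|E|).
\]
Then a minimizer exists whenever there is an admissible trajectory, and all minimizers are $C^2$. For such Lagrangians this weakens conditions (L3) and (L4) of \cite{CCJWY}.

Autonomy entered Sections 2 and 3 only through the changes of time and the energy identity. Here no change of time is needed, since Gronwall's inequality in $r$ gives
\[
L(s,\xi,u-\zeta,\dot\xi)\le l+k\zeta\quad(0\le\zeta\le1),\qquad k=C'(1+|l|)\in L^1 .
\]
The proof of Proposition \ref{prop:existence} works with $\alpha=1$ and $z=\varepsilon e^{-K}\nu$ for small $\varepsilon>0$. In particular, minimizers are also minimal among relaxed pairs. Lemma \ref{lem:subarc} then follows by continuing $(\eta,u_\eta)$ after time $b$ with the relaxed pair $(\xi,u-\varepsilon e^{-K})$. The proofs of Lemma \ref{lem:local} and Theorem \ref{thm:partial} are unchanged. Finally, the identity $\dot E=L_uE-L_s$ gives $|\dot E|\le2C(1+|\dot u|)(1+|E|)$. So $E$ is bounded on each component of $[0,t]\setminus\Sigma$, and $\Sigma$ is empty.

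\appendix
\section{Appendix}

We used two classical results.

\emph{Semicontinuity} \cite{Ioffe}. Let $\mathbf L(y,v)$ be continuous, bounded below and convex in $v$. If $y_k\to y$ strongly and $v_k\rightharpoonup v$ weakly in $L^1(a,b)$, then $\int_a^b\mathbf L(y,v)\le\liminf_k\int_a^b\mathbf L(y_k,v_k)$. In Lemma \ref{lem:relaxedmin} it is applied after truncating the variable $r$.

\emph{Chain rule} \cite{SV}. Let $\xi$ be real-valued and absolutely continuous. Then $\dot\xi=0$ almost everywhere on the preimage of any null set. If $\psi:\R\to\R$ is locally Lipschitz, then $(\psi\circ\xi)'=\psi'(\xi)\dot\xi$ almost everywhere, the product being read as $0$ where $\dot\xi=0$.

We also used the following form of Gronwall's inequality.

\begin{lemma}\label{lem:gronwall}
Let $z$ be a bounded Borel function on $[a,b]$ with $z(a)\ge0$. Suppose that $z(s')-z(s)\ge-C\int_s^{s'}|z|$ for all $s<s'$. Then $z(s)\ge e^{-C(s-a)}z(a)$.
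\end{lemma}

\begin{proof}
Suppose that $z(s_1)<0$, and let $s_0=\sup\{s\le s_1:z(s)\ge0\}$. The hypothesis gives $z(s_0)\ge0$, and then $|z(s)|\le C\int_{s_0}^s|z|$ on $(s_0,s_1]$. This forces $z=0$ there, a contradiction. So $z\ge0$. Then $z(s)+C\int_a^sz$ is nondecreasing, and by the product rule so is $e^{Cs}z(s)$.
\end{proof}

\end{document}
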